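\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\Sigma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\LF}{\mathit{LF}}

\title{Searching and Inverting Context Adaptive BWTs\\
by Sorting the Shifted Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burrows-Wheeler Transform sorts the rotations of a string under one fixed
ordering of the alphabet. Giancarlo, Manzini, Rosone and Sciortino proved that the
ordering may depend on the common prefix of the rotations being compared: the
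transformation remains compressible, invertible and searchable, and the last two
tasks take linear time if only a bounded part of that prefix matters. In this paper
we give a short proof of their theorem. Moving the last column of the matrix to the
front only permutes the rows, so it is enough to sort the shifted rows. Sorting them
one symbol at a time inverts the transformation, and sorting them in blocks searches
it. All the original bounds are met, and some are improved.
\end{abstract}

\section{Introduction}

The Burrows-Wheeler Transform (BWT)~\cite{BW94} was designed for compression and
later became the basis of compressed text indices~\cite{FM05}. It owes this role to
three properties: \textbf{1}) the transformation and its inverse take linear time;
\textbf{2})~a memoryless compressor applied to its output reaches the high order
entropy of the input; \textbf{3})~a pattern can be searched in its output in time
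linear in the length of the pattern.

For a long time the Alternating BWT~\cite{GRR12,GMRRS18} was the only substantially
different transformation known to have all three. Giancarlo, Manzini, Rosone and
Sciortino~\cite{GMRS19} found many more. In their \emph{context adaptive} BWTs, two
rotations with longest common prefix $x$ are compared using an alphabet ordering
$\pi_x$. The orderings are \emph{local} if $\pi_x$ depends only on the last $k$
symbols of $x$, for a fixed $k$. For a text of length $n$, a pattern of length $p$
and an alphabet of size $\sigma$, their main theorem is as follows.

\begin{itemize}
\item[(A)] Every context adaptive BWT can be computed in $\Oh(n\log\sigma)$ time and
has property~\textbf{2}. It can be searched in $\Oh(\sigma p^2)$ time and
$\Oh(\sigma p)$ space, and inverted in $\Oh(\sigma n^2)$ time and $\Oh(\sigma n)$
space.
\item[(B)] With local orderings it has properties \textbf{1}--\textbf{3}. After a
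preprocessing in $\Oh(\sigma^{k+1})$ time and space, a search takes $\Oh(p)$ time,
a step backwards in the text takes $\Oh(1)$ time, and inversion takes $\Oh(n)$ time
with $\Oh(\sigma^{k+1})$ working space.
\end{itemize}

We derive the search and inversion bounds in (A) and (B) from one fact: the rows of
the matrix, shifted right by one position, are the same rows in another order. In
Section~\ref{sec:gen} we sort the shifted rows in two ways. Sorting blocks of rows
gives the search algorithm of~(A) and the preprocessing of~(B). An ordinary radix
sort gives the inversion, in $\Oh(n^2+\sigma n)$ time and without any auxiliary data
structure. In Section~\ref{sec:local} we obtain (B), for every $k$ at once, from a
single formula. This completes the proof. Section~\ref{sec:linear} is a supplement
showing that inversion in $\Oh(\sigma n)$ time does not require locality. We do not
revisit the separate result of~\cite{GMRS19} on minimizing the number of runs.

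\section{Notation and background}\label{sec:prel}

Let $\A$ be an integer alphabet of size $\sigma\ge2$, with an ordering $\pi_x$ of
$\A$ for each $x\in\A^*$. For finite or infinite strings $u,v$ we write $u\prec v$
if, for some $x$, the string $xa$ is a prefix of $u$, the string $xb$ is a prefix of
$v$, and $a$ strictly precedes $b$ in $\pi_x$. This is the left to right order in
the infinite trie in which the children of $x$ are arranged by $\pi_x$. Two strings
are incomparable only if one is a prefix of the other.

Let $s$ be a primitive string of length $n$, so that its $n$ rotations are distinct.
We repeat each rotation forever, which does not affect their order, and call the
resulting strings $u_1\prec\dots\prec u_n$ the \emph{rows}. The context adaptive BWT
of $s$ is the string $L$, where $L[i]$ is the last symbol of the $i$-th rotation.
For inversion we are also given the index $I$ of the row starting with $s$.

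Let $r(y)$ be the number of rows $u\prec y$; in particular $r(u_i)=i-1$. For finite
$x$, let $\ell(x)$ be the number of rows with prefix $x$, that is, the number of
occurrences of $x$ in the circular string $s$. The indices of these rows form the
integer interval
\[
R[x]=\bigl(r(x),\,r(x)+\ell(x)\bigr],
\]
the \emph{range} of $x$. To \emph{search} $x$ is to compute $r(x)$ and $\ell(x)$.
An empty range still has a position, so patterns that do not occur need no special
treatment.

We use the cost model of~\cite{GMRS19}: a RAM with word size $w$, and
$\sigma=w^{\Oh(1)}$. Then $L$ can be stored in $nH_0(L)+o(n)$ bits so that $L[i]$
and $\rank_c(L,i)$, the number of $c$'s in $L[1,i]$, are available in constant
time~\cite{BN15}. Unless stated otherwise $L$ is given in this form. Thus the number
of $c$'s of $L$ in an interval,
\[
\occ_c(i,j]=\rank_c(L,j)-\rank_c(L,i),
\]
costs constant time. As in~\cite{GMRS19}, the orderings are given and fetching one
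is not charged. (Local orderings are read from a table. In
Sections~\ref{sec:count} and~\ref{sec:invert} each context extends an earlier one by
a symbol, so a trie of orderings would do.)

\subsection{Known proofs}

In~\cite{GMRS19}, search is performed by filling a triangular table with a
$(\sigma+1)$-tuple for each factor of the pattern. Inversion is reduced to search by
growing this table along the unknown text. Local orderings are handled by an order
preserving bijection between two sets of rows, which allows most of the table to be
skipped. The argument takes six lemmas and is written out for $k=1$. The journal
version~\cite{GMRRS23} adds further subclasses, an $r$-index, and a characterization
of the local transformations. Our proof has two lemmas, needs neither the table nor
the tuples, and does not use search to invert the general transformation.

Its ingredients have a history. Recovering the matrix by repeatedly prepending $L$
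and sorting is the textbook explanation of the inverse BWT~\cite[Chapter~2]{ABM08}.
Kufleitner~\cite[Lemma~3]{Kuf09} argues by a stable sort of the shifted rows, Holt
and McMillan~\cite{HM14} use radix passes to merge BWTs, and a cubic time inversion
for position dependent orderings is in~\cite{GMRRS18}. Equation~\eqref{eq:len} below
is the counting step of backward search~\cite{FM05}, also used in~\cite{GMRS19}.
Equivalence~\eqref{eq:local} is the observation behind the bijection
of~\cite{GMRS19}, and our general search makes essentially the rank queries of
their table. Proposition~\ref{prop:basic} goes back to~\cite{FGMS05}. Our
contribution is to show that prepending and sorting, at the right granularity,
already gives every search and inversion bound.

\section{Context adaptive orderings}\label{sec:gen}

We first recall why $L$ is easy to compute and to compress. For a string $x$, let
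$s_x$ list the symbols preceding the occurrences of $x$ in the circular string $s$.
The $h$-th order entropy of $s$ is given by
$nH_h(s)=\sum_{x\in\A^h}|s_x|H_0(s_x)$.

\begin{proposition}\label{prop:basic}
$L$ can be computed in $\Oh(n\log\sigma)$ time, and also in $\Oh(n+\sigma)$ time.
For every $h\ge0$, the pieces $L_x=L[R[x]]$ with $x\in\A^h$ partition $L$, and
$\sum_x|L_x|H_0(L_x)=nH_h(s)$.
\end{proposition}

\begin{proof}
The suffix tree of a string of length $m$ over $\{1,\dots,m\}$ can be built in
$\Oh(m)$ time~\cite{Far97}. Rename the symbols, build the suffix tree of $ss\#$, and
keep the leaves of the first $n$ suffixes. Arrange the children of each branching
node $x$ by $\pi_x$. The leaves now list the rows in order. The renaming and the
arranging cost $\Oh(n\log\sigma)$ by comparisons, or $\Oh(n+\sigma)$ with one
counting sort each. The second claim holds because $L_x$ is a rearrangement of
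$s_x$.
\end{proof}

This is property~\textbf{2}. The booster of~\cite{FGMS05} serves all $h$ at once by
choosing, bottom-up in this tree, the cheapest partition of $L$ into pieces $L_x$.
Its costs depend only on the symbol frequencies in the pieces, so they are the same
for all orderings.

We now state the fact on which the rest of the paper relies. Call $v_i=L[i]\,u_i$
the $i$-th \emph{shifted row}. Shifting permutes the rotations of $s$, hence
\begin{equation}\tag{$*$}\label{eq:shift}
v_1,\dots,v_n\ \text{ are the rows }\ u_1,\dots,u_n\ \text{ in some order.}
\end{equation}
We define the permutation $\LF$ by $u_{\LF(i)}=v_i$. Counting the shifted rows with
prefix $cx$, where $c\in\A$, gives
\begin{equation}\label{eq:len}
\ell(cx)=\occ_c\,R[x].
\end{equation}

\subsection{Counting occurrences by sorting blocks}\label{sec:count}

\begin{definition}
A \emph{cut} is the set of leaves of a finite trie in which every internal node has
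$\sigma$ children.
\end{definition}

Every row has exactly one prefix in a cut, so the ranges of a cut divide the rows
into consecutive blocks.

\begin{lemma}\label{lem:cut}
Let $P$ and $Q$ be cuts with $Q\subseteq\A\cup\A P$. From the ranges of $P$ we can
compute the ranges of $Q$ in $\Oh(|Q|)$ time.
\end{lemma}

\begin{proof}
Each $y\in Q$ is $cx$ with $x\in P$ or $x=\epsilon$, and $R[\epsilon]=(0,n]$. So
\eqref{eq:len} gives $\ell(y)$ in constant time. A depth first visit of the trie of
$Q$, following the orderings, lists $Q$ in $\prec$ order. Then $r(y)$ is the sum of
the values $\ell(\cdot)$ listed before $y$.
\end{proof}

The lemma assumes that the range of $x$ can be located in constant time. In our two
applications it is an array entry: a string of the cut $\A^t$ is addressed as a
number in base $\sigma$, and a string of the cut $P(y)$ below by its length and last
symbol.

\begin{theorem}\label{thm:search}
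In any context adaptive BWT, a pattern of length $p$ can be searched in
$\Oh(\sigma p^2)$ time and $\Oh(\sigma p)$ space.
\end{theorem}

\begin{proof}
Let $P(y)$ be the cut whose internal nodes are the proper prefixes of $y$. It
contains $y$, has $(\sigma-1)|y|+1$ elements, and satisfies
\[
P(\epsilon)=\{\epsilon\},\qquad P(cy)=(\A\setminus\{c\})\cup cP(y).
\]
Apply Lemma~\ref{lem:cut} $p$ times, as $y$ runs through the suffixes of the pattern
from the shortest to the longest, keeping only the latest cut.
\end{proof}

\begin{example}
As in~\cite{GMRS19}, take $s=aabaaabac$ with $\pi_\epsilon=(b,a,c)$,
$\pi_a=(c,a,b)$, $\pi_{aa}=(c,b,a)$, and $\pi_x=(a,b,c)$ otherwise. Then
$L=aabcabaaa$. Searching $aab$ produces these sorted cuts, with $\ell$ as a
subscript:
\[
\begin{array}{ll}
P(b):   & b_2,\ a_6,\ c_1\\
P(ab):  & b_2,\ ac_1,\ aa_3,\ ab_2,\ c_1\\
P(aab): & b_2,\ ac_1,\ aac_0,\ aab_2,\ aaa_1,\ ab_2,\ c_1.
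\end{array}
\]
Three rows precede $aab$, so $R[aab]=(3,5]$.
\end{example}

\subsection{Inverting by radix sort}\label{sec:invert}

\begin{theorem}\label{thm:invert}
Any context adaptive BWT can be inverted in $\Oh(n(n+\sigma))$ time and
$\Oh(n+\sigma)$ space, with $L$ given as a plain array.
\end{theorem}

\begin{proof}
Let column $t$ list the $t$-th symbols of $u_1,\dots,u_n$, and let column $0$ be
$L$. The $t$-th symbol of $v_i$ is entry $i$ of column $t-1$. We radix sort
$v_1,\dots,v_n$, represented by their indices, from the first symbol on. Pass $t$
needs column $t-1$, and we show that it reveals column $t$.

Before pass $t$, the $v_i$ are sorted and grouped by their first $t-1$ symbols. The
pass stably sorts the group with prefix $x$ by the $t$-th symbol, according to
$\pi_x$, and splits it where that symbol changes. Now the $v_i$ are sorted by their
first $t$ symbols, and so are the rows. By~\eqref{eq:shift} the two lists of
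length-$t$ prefixes are equal. Hence the $t$-th symbols of the $v_i$, read in the
new order, form column $t$. Its $I$-th entry is $s[t]$.

A pass sorts $n$ pairs (group number, position in $\pi_x$) with two counting sorts,
in $\Oh(n+\sigma)$ time. We make $n$ passes and keep only the latest column.
\end{proof}

Proposition~\ref{prop:basic} and Theorems~\ref{thm:search} and~\ref{thm:invert}
prove (A).

\section{Local orderings}\label{sec:local}

Fix $k\ge1$ and suppose that $\pi_x$ depends only on the last $k$ symbols of $x$
whenever $|x|\ge k$. If $u$ and $y$ share their first $k$ symbols, then for every
$c\in\A$
\begin{equation}\label{eq:local}
cu\prec cy\iff u\prec y.
\end{equation}
Indeed, if they first differ after the prefix $x$, then $|x|\ge k$ and so
$\pi_{cx}=\pi_x$. If they never differ, both sides are false.

\begin{lemma}\label{lem:local}
Let $y$ be a finite or infinite string with a prefix $z$ of length $k$, and let
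$c\in\A$. Then
\begin{equation}\label{eq:step}
r(cy)=r(cz)+\occ_c\bigl(r(z),\,r(y)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:shift}, $r(cy)-r(cz)$ counts the shifted rows $v_i$ that have prefix
$cz$ and satisfy $v_i\prec cy$. By~\eqref{eq:local} these are the $v_i$ for which
$L[i]=c$, the row $u_i$ has prefix $z$, and $u_i\prec y$. The last two conditions
say that $r(z)<i\le r(y)$.
\end{proof}

\begin{theorem}\label{thm:local}
For local orderings, after a preprocessing in $\Oh(\sigma^{k+1})$ time and space, we
can search a pattern of length $p$ in $\Oh(p)$ time, compute $\LF(i)$ in $\Oh(1)$
time, and recover $s$ in $\Oh(\sigma^k+n)$ time. Each task uses $\Oh(1)$ further
words of working space.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cut} along the cuts $\A^0,\A^1,\dots,\A^{k+1}$ and store all
their ranges. This answers the searches with $p\le k$. For a longer pattern, start
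from its suffix of length $k$ and prepend one symbol at a time. Equations
\eqref{eq:step} and~\eqref{eq:len} update $r$ and $\ell$ in constant time.

Next take $y=u_i$ and $c=L[i]$ in~\eqref{eq:step}. Since $r(u_i)=i-1$ and
$r(v_i)=\LF(i)-1$, we get
\[
\LF(i)=r(cz)+\occ_c\bigl(r(z),\,i\bigr],
\]
where $z$ is the length-$k$ prefix of $u_i$. To invert, start with $i=I$ and find
$z$ by scanning the $\sigma^k$ stored ranges. Then repeat $n$ times: output
$c=L[i]$, replace $i$ by $\LF(i)$, and replace $z$ by the first $k$ symbols of $cz$.
This spells $s$ from right to left.

For an isolated query $\LF(i)$, we find $z$ by predecessor search among the left
ends of the nonempty ranges of $\A^k$. A set of $m$ integers supports insertions and
predecessor searches in $\Oh(1+\log_w m)$ time each and $\Oh(m)$ space~\cite{PT14}.
This time is constant, as $m\le\sigma^k=w^{\Oh(1)}$.
\end{proof}

Together with Proposition~\ref{prop:basic}, this proves (B). If linear working space
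is allowed, inversion is even easier: we stop the general algorithm early.

\begin{corollary}
For local orderings, $s$ can be recovered from a plain array $L$ in $\Oh(n+\sigma)$
time, with no preprocessing.
\end{corollary}

\begin{proof}
Run $k+1$ passes of the sort in Theorem~\ref{thm:invert}. By stability, the shifted
rows still tied are in the order of their indices, which is their correct order
by~\eqref{eq:local}. So $v_i$ is in position $\LF(i)$, and
$L[I],L[\LF(I)],L[\LF^2(I)],\dots$ spell $s$ from right to left.
\end{proof}

\section{Faster inversion without locality}\label{sec:linear}

This section is not needed for (A) or (B). The conclusions of~\cite{GMRS19} ask for
subclasses that admit subquadratic inversion and search. For inversion the whole
class does, because a radix pass has nothing to do on a group that does not split.
We visit the groups that do split in breadth first order, as Beller et
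al.~\cite{BGOS13} do to compute the LCP array from the ordinary BWT; see
also~\cite{Bel14}.

\begin{theorem}\label{thm:linear}
In the model of Section~\ref{sec:prel}, any context adaptive BWT can be inverted in
$\Oh(\sigma n)$ time and space.
\end{theorem}

\begin{proof}
Call $xa$ a \emph{child} of $x$ if $\ell(xa)>0$, and call $x$ \emph{branching} if it
has at least two children. The branching strings are the internal nodes of the
compacted trie of the rows, so there are fewer than $n$ of them, with fewer than
$2n$ children in all. By~\eqref{eq:len}, if $cx$ is branching then so is $x$. We
keep an $n\times\sigma$ array $T$ and ensure that, before round $t=0,1,\dots$,
\begin{enumerate}
\item[(i)] we have a list of the branching strings of length $t$, with the ranges of
their children;
\item[(ii)] $T[r(x),c]=r(cx)$ whenever $|x|=t$ and $\ell(cx)>0$.
\end{enumerate}
For $t=0$ this only requires the ranges of the single symbols.

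In round $t$, for each listed $x$ and each $c\in\A$, use~\eqref{eq:len} to compute
$\ell(cxa)$ for the children $xa$ of $x$. If all are zero, there is nothing to do.
Otherwise read $r(cx)$ from $T$. If $cx$ has one child, the range of that child is
$R[cx]$. If it has several, lay out their ranges from $r(cx)$ in the order
$\pi_{cx}$, in $\Oh(\sigma)$ time, and put $cx$ on the next list. In both cases set
$T[r(xa),c]=r(cxa)$ for each child $cxa$.

Different strings $x$ of length $t$ have disjoint ranges, so their updates do not
interfere. An unlisted $x$ with $\ell(x)>0$ needs no update: its only child $xa$ has
$r(xa)=r(x)$, and $r(cxa)=r(cx)$ whenever $\ell(cx)>0$. Thus (i) and (ii) hold for
$t+1$.

When the list is empty, no string of length $t$ or more is branching, so the rows
have distinct length-$t$ prefixes. Then (ii) gives $\LF(i)=T[i-1,L[i]]+1$ for every
$i$, and we read off $s$. We have spent $\Oh(\sigma)$ time for each branching string
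and each of its children, which is $\Oh(\sigma n)$ in total.
\end{proof}

The algorithm fetches fewer than $n$ orderings, one for each branching string $cx$,
which it represents by $c$ and a pointer to $x$. If fetching is expensive, that cost
must be added. It is constant for the position dependent orderings
of~\cite{GMRRS18}, where only the round number matters.

\section{Conclusions and open problems}

We have shown that the search and inversion algorithms for context adaptive BWTs
come from sorting the shifted rows, and that local orderings are fast because this
sort is finished after $k+1$ symbols. Two questions remain. We do not know whether
the factor $\sigma$ in Theorem~\ref{thm:linear} can be removed. We also do not know
whether the general class can be searched in $o(p^2)$ time, for a constant alphabet,
with a preprocessing whose cost does not grow with $n$.

\end{document}
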